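\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{frontmatter}

\title{Spherical spin glasses with ferromagnetic couplings: how a self-induced field creates and removes levels of replica symmetry breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove how the order parameter of the spherical multi-$p$-spin model responds to a uniform field, external or induced by ferromagnetic couplings, for every finite mixture and every positive temperature. Successive levels of replica symmetry breaking move in opposite directions, up to the first continuous part, which screens the field exactly. Parity selection rules for the transitions follow. Contrary to what has been argued, the field can make the solution more complex. We list the phases of all $s+p$ models in a field. We also construct mixtures that never go beyond one step of breaking at zero field, but cross any prescribed finite list of phases as the ferromagnetic coupling grows.
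\end{abstract}

\end{frontmatter}

\section{Introduction}

The competition between order and quenched disorder is a recurring theme in the physics of glasses, from random magnets to pinned liquids and random lasers. Spherical mean-field models are a convenient setting for it, because their free energy is the extremum of an explicit functional of the Parisi order parameter \cite{CS92,Talagrand06,Chen13}, whatever the kind of Replica Symmetry Breaking (RSB).

Most of what is known about their phases concerns zero field. Besides the Replica Symmetric (RS) and one-step (1RSB) solutions, the $2+p$ models have Full RSB (FRSB) and mixed phases \cite{CL06}. The $s+p$ models with large $p-s$ have two-step and further mixed phases \cite{CL07}. At zero temperature these findings have been made rigorous \cite{AZeng,AZhou}, and criteria and examples are available for more terms \cite{Zhou}. For Ising spins, any finite number of steps has recently been realized at zero field \cite{AL26}. In a field, the rule of signs of Jagannath and Tobasco \cite{JT} confines the spherical order parameter to a finite-dimensional family, but does not tell how the solution moves inside it.

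Crisanti and Leuzzi \cite{CL13}, extending work on the pure model \cite{GS00}, encoded arbitrary ferromagnetic couplings into a self-induced field $b$, and computed the diagrams of the $3+4$, $2+3$ and $2+p$ models. They also argued for a general picture, in which $b$ merely sets the lowest overlap $q_0$ and so can only simplify the zero-field solution. The RS/1RSB reentrance that they noted involves no kind of solution absent from the zero-field diagram.

In this work we replace that picture by an exact law, and obtain the following results.
\begin{itemize}
\item[(i)] For every mixture, as $b$ grows the overlaps $q_0,q_2,\dots$ increase and $q_1,q_3,\dots$ decrease. The breaking points alternate likewise. This holds up to the first continuous part, above which nothing changes. The picture of Ref.~\cite{CL13} is exact if and only if the solution is RS or begins with a continuous part.
\item[(ii)] The transitions obey parity rules. In particular, with increasing field an RS phase can be entered only on the de Almeida--Thouless line, and left only discontinuously.
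\item[(iii)] An $s+p$ model in a field has exactly two, four or seven kinds of phase, according to an explicit condition on $(s,p)$. Infinitely many pairs, starting with $3+9$, have only RS and 1RSB phases at zero field, and all seven in a field.
\item[(iv)] Any finite list of RSB patterns is crossed, in the given order, by a mixture that at zero field is RS or 1RSB at all temperatures.
\end{itemize}

Sec.~\ref{sec:model} defines the model and collects some elementary properties. Sec.~\ref{sec:law} derives (i) and (ii). Secs.~\ref{sec:sp} and \ref{sec:any} are devoted to (iii) and (iv). In Sec.~\ref{sec:ferro} we return from the field to the ferromagnetic coupling. The longer proofs are in the Appendices. Only the statics at $T>0$ is considered, and by ``solution'' we always mean the global minimizer of the Crisanti--Sommers functional.

\section{The Model}
\label{sec:model}

The spins obey $\sum_i\sigma_i^2=N$, and
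\begin{equation}
-\beta{\cal H}=H_g(\sigma)+N\kappa(m),\qquad m=\frac1N\sum_i\sigma_i .
\end{equation}
The polynomial $\kappa$ contains the ferromagnetic couplings. The function $H_g$ is centered Gaussian, with covariance $Ng(q)$ at overlap $q$. Following Ref.~\cite{CL13}, we write
\begin{equation}
g(q)=\sum_{p\ge2}\frac{\mu_p}{p}q^p,\qquad \mu_p=\frac p2\beta^2J_p^2,\qquad \Lambda=g',
\end{equation}
and we set $w=1/\sqrt{\Lambda'}$. Unless otherwise stated, $g$ is a polynomial of degree at least three. (The pure $2$-spin model is always RS.) Then $w$ is strictly decreasing and is not affine on any interval. Moreover $w''$ has the sign of the polynomial $3\Lambda''^2-2\Lambda'\Lambda'''$.

\subsection{The free energy and the self-induced field}

For a probability measure $\rho$ on $[0,1]$ let $x(q)=\rho([0,q])$ and $\chi(q)=\int_q^1x(t)\,dt$. The function $\chi$ is concave. We rely on the following theorem, valid also when $g$ is a power series with $\mu_p\ge0$ and radius of convergence larger than one \cite{Talagrand06,Chen13}. For $\kappa(m)=bm$ and the normalized measure on the sphere, $N^{-1}\ln Z$ converges almost surely to
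\begin{equation}
\label{eq:CS}
f(b)=\min_\rho\ \frac12\left\{\int_0^1dq\left[\Lambda'\chi+\frac1\chi-\frac1{1-q}\right]+b^2\chi(0)\right\}.
\end{equation}
The minimizer is unique and its support lies in $[0,1)$. It is characterized by the existence of $V\in C^2[0,1)$ such that
\begin{equation}
\label{eq:V}
V''=\frac1{\chi^2}-\frac1{w^2},\qquad V'(0)=-b^2,\qquad V\ge0,\qquad V=0\ \text{on supp}\,\rho ,
\end{equation}
see Proposition 2.1 of Ref.~\cite{Talagrand06} and Theorem 1.1 of Ref.~\cite{JT}. At a zero of $V$ one has $V'=0$ and $V''\ge0$, i.e., $\chi\le w$. The function $F$ of Ref.~\cite{CL13} is $-V'$.

By uniqueness of the minimizer, $f$ is differentiable, with $f'(b)=b\chi_b(0)$. The G\"artner--Ellis theorem and Varadhan's lemma \cite{DZ}, applied to $m$, then give for any $\kappa$
\begin{equation}
\label{eq:ferro}
\lim_{N\to\infty}\frac{\ln Z}{N}=\max_m\,[\kappa(m)-f^*(m)],\qquad f^*(m)=\sup_b\,[bm-f(b)].
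\end{equation}
At a maximum $\kappa'(m)$ is a subgradient of $f^*$, so that
\begin{equation}
b=\kappa'(m),\qquad m=b\,\chi_b(0).
\end{equation}
These are the equations of the self-induced field \cite{CL13}. A rigorous reduction of this kind was given for Ising spins in Ref.~\cite{Chen14}. Until Sec.~\ref{sec:ferro} we take $b\ge0$ as the independent variable.

\subsection{Patterns of Replica Symmetry Breaking}

A \emph{gap} is an open interval that does not meet the support but has both ends in it. We shall use three properties repeatedly.

\medskip\noindent
(G) \emph{Each gap contains a point near which $w$ is strictly convex, and the points of different gaps lie in different maximal intervals of convexity of $w$.}

This is a variant of the convexity arguments of Refs.~\cite{CL07,JT}. On a gap $\chi$ is affine, so $V''$ is not identically zero. Since $V'$ vanishes at both ends, $V''$ takes negative values. Hence $w-\chi$, which is nonnegative at the ends, has a negative interior minimum. The analytic function $w$ is strictly convex near it. If two such minima were in one interval of convexity, the convex function $w-\chi$ would be negative between them. But there is a point of the support between them, where $w\ge\chi$.

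The support is thus a finite union of isolated points and intervals. On the latter $\chi=w$, so $w$ is concave there. Reading the components from left to right, with A for an isolated point and I for an interval, we obtain a word that we call the \emph{pattern}. The RS, 1RSB and 2RSB solutions are A, AA and AAA. The FRSB and 1FRSB solutions are I and IA. The F-1RSB and 1-F-1RSB solutions of Ref.~\cite{CL07} are AI and AIA.

\medskip\noindent
(E) \emph{Let $\chi$ be concave and decreasing on $[a,1]$, and equal to $1-q$ near $1$. Let $V$ solve the first of Eqs.~(\ref{eq:V}) on $[a,1)$, with $V(a)=V'(a)=0$. If $V\ge0$, and $V=0$ on the support of $\chi''$, then $\chi$, continued by a constant on $[0,a]$, is the solution at $b^2=a/\chi(a)^2-\Lambda(a)$.}

Indeed $V''(a)\ge0$ and $\Lambda'$ is strictly increasing. Thus $V''>0$ and $V>0$ on $[0,a)$, and $-V'(0)=\int_0^aV''$ has the stated value. A related truncation property appears in Ref.~\cite{Subag}. In particular, the lowest overlap $q_0$ of any solution satisfies
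\begin{equation}
\label{eq:q0}
b^2=\frac{q_0}{\chi(0)^2}-\Lambda(q_0),
\end{equation}
and $q_0=0$ if and only if $b=0$.

\medskip\noindent
(C) \emph{The measure $\rho$ (weakly) and the function $V$ (locally in $C^2$) depend continuously on $b$ and on $g\in C^2[0,1]$. After a small change of these, the support has points near every point of the old support, and none far from the zeros of the old $V$. Also $q_0$ is continuous in $b$.}

This is shown in \ref{app:finite}. Properties (E) and (C) hold for power series as well.

\subsection{A criterion at zero field}
\label{ss:zero}

For a positive function $h$ let $\Phi_h(q)=\int_0^qh^{-2}$. Differentiating twice gives
\begin{equation}
\label{eq:N}
\left(\frac q{\Phi_h}\right)''=\frac{2(h-qh')}{h^3\Phi_h^3}\,M_h,\qquad
M_h(q)=\frac{q}{h(h-qh')}-\Phi_h .
\end{equation}
The first term of $M_h(q)$ is what $\Phi_h(q)$ becomes when $h$ is replaced by its tangent at $q$. A concave function lies below its tangents, so $M_\chi\le0$. Therefore the $C^1$ function $q/\Phi_\chi$ is concave.

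At $b=0$ we have $V'=\Phi_\chi-\Lambda$. If $q/\Lambda$ is strictly convex, $V'$ can vanish at most twice in $(0,1)$. Two points of the support besides $q_0=0$ would give four zeros, by Rolle's theorem. Since a change of temperature multiplies $\Lambda$ by a constant, we conclude:

\emph{If $q/\Lambda(q)$ is strictly convex on $(0,1)$, the zero-field solution is RS or 1RSB at every temperature.}

Convexity of $q/\Lambda$ was used at $T=0$ in Ref.~\cite{AC18}.

\section{The response to the field}
\label{sec:law}

We fix $g$. It is shown in \ref{app:finite} that finitely many fields cut the half-line $b>0$ into open intervals, on each of which the pattern is constant and all parameters of the solution are $C^1$. We work in one of these intervals. A dot denotes the derivative with respect to $b^2$.

Let $q_0<\dots<q_{k-1}$ be the isolated points that precede the first interval of the support, and let $q_k$ be the left end of that interval. If there is no interval, let $q_0<\dots<q_k$ be the whole support. We call $q_u$ the $u$-th \emph{level} and $(q_{u-1},q_u)$ the $u$-th gap. The breaking point $x_u$ is the value of $x(q)$ on that gap. The weight and the replicon eigenvalue of a level are
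\begin{equation}
\pi_u=\rho(\{q_u\})\ge0,\qquad \lambda_u=V''(q_u)\ge0 .
\end{equation}

\subsection{Screening by a continuous part}

Suppose that the pattern contains an interval. For two close fields, the first intervals share an interior point $a$, where both solutions have $\chi(a)=w(a)$. Apply (E) to their restrictions to $[a,1]$. Both yield the solution at $b^2=a\Lambda'(a)-\Lambda(a)$, so they coincide by uniqueness. Hence:

\emph{The upper end of the first continuous part, and the function $x(q)$ for $q>q_k$, do not depend on the field.}

For the $2+p$ models this was observed in Ref.~\cite{CL13}.

\subsection{The alternation law}

Set $D=\dot\chi$ and $W=-\dot V$, the derivatives being taken at fixed $q$. On the $u$-th gap $D$ is affine, and
\begin{equation}
\label{eq:lin}
D'=-\dot x_u,\qquad W''=2D/\chi^3 .
\end{equation}
Differentiating the relations $V(q_u)=V'(q_u)=0$ and $\chi(q_u^-)=\chi(q_u^+)$ gives
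\begin{equation}
\label{eq:match}
W(q_u)=0,\qquad W'(q_u)=\lambda_u\dot q_u,\qquad D(q_u^-)=D(q_u^+)-\pi_u\dot q_u .
\end{equation}
Just above $q_k$, $\chi$ equals $w$ or $1-q$. Together with Eq.~(\ref{eq:q0}), this provides the boundary conditions
\begin{equation}
\label{eq:bc}
D(q_k^+)=0,\qquad \lambda_0\dot q_0-\frac{2q_0}{\chi(0)^3}\,D(q_0^-)=1,
\end{equation}
where $D(q_0^-)=\dot\chi(0)$.

We say that level $u$ has \emph{orientation} $\tau=\pm1$ if
\begin{equation}
\tau\lambda_u\dot q_u\ge0\qquad\text{and}\qquad\tau D(q_u^-)\le0,
\end{equation}
and that it is \emph{inert} if both quantities vanish.

We first propagate the orientation across a gap. Let level $u\ge1$ have orientation $+1$, and let $D\not\equiv0$ on the $u$-th gap. If $D\le0$ there, $W$ would be concave, nonzero and vanishing at both ends. This would force $W'(q_u)<0$, against the assumption. So $D$ takes positive values. Being affine with $D(q_u^-)\le0$, it is strictly decreasing and vanishes at some $z\in(q_{u-1},q_u]$.

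On $[z,q_u]$ the function $W$ is strictly concave, with $W(q_u)=0\le W'(q_u)$. It is therefore negative on $[z,q_u)$. On $[q_{u-1},z]$ it is strictly convex, with $W(q_{u-1})=0\ge W(z)$. We obtain
\begin{equation}
\label{eq:gap}
D'<0\ \text{and}\ W<0\ \text{in the gap},\qquad D(q_{u-1}^+)>0,\qquad W'(q_{u-1})<0 .
\end{equation}
By Eqs.~(\ref{eq:match}), $\lambda_{u-1}>0$, $\dot q_{u-1}<0$ and $D(q_{u-1}^-)>0$. Thus level $u-1$ has orientation $-1$ and is not inert. Starting from orientation $-1$, the signs of $D$, $W$ and $\dot q_{u-1}$ are reversed.

If $D\equiv0$ on the gap, then $W\equiv0$ and level $u$ is inert. Conversely, an inert level has both orientations, so (\ref{eq:gap}) forces $D\equiv0$.

Next, level $k$ cannot be inert on an interval of fields. For $k=0$ this follows from (\ref{eq:bc}). For $k\ge1$, the analytic expressions of $\chi$ and $V$ on the $k$-th gap would be independent of $b$. The point $q_{k-1}$ would be a zero of a fixed nonzero analytic function, and so would not move. By Eqs.~(\ref{eq:match}), level $k-1$ would be inert too. Iterating, we would reach level $0$ and contradict (\ref{eq:bc}). By \ref{app:finite}, level $k$ is then inert at finitely many fields only.

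At the other fields $D(q_k^-)=-\pi_k\dot q_k$, so $\dot q_k\neq0$ and level $k$ has the orientation of $\dot q_k$. The orientations alternate downwards, and (\ref{eq:bc}) requires that of level $0$ to be $+1$. We have proved the main result:

\emph{For every mixture, every $T>0$ and all but finitely many $b>0$,}
\begin{equation}
\label{eq:law}
\boxed{\ (-1)^u\,\frac{dq_u}{db}>0\quad(0\le u\le k),\qquad(-1)^u\,\frac{dx_u}{db}>0\quad(1\le u\le k).\ }
\end{equation}
\emph{Moreover $(-1)^u\partial_bV>0$ in the $u$-th gap, $\lambda_u>0$ for $u<k$, and $d\chi_b(0)/db<0$.}

For the last inequality at $k=0$ we used $\pi_0>0$, which holds since $\pi_0$ equals $1$ or $-w'(q_0)$.

Eqs.~(\ref{eq:lin})--(\ref{eq:match}) are those of an elastic beam resting on supports at the $q_u$, and the alternation is the classical one of the bending moments in such a beam. A parity structure, at fixed overlaps and $b=T=0$, also appears in the criteria of Ref.~\cite{Zhou}.

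It follows that $x(q)$ is unaffected above $q_0$ if and only if $k=0$. By continuity, $q_0$ is strictly increasing and $\chi_b(0)$ strictly decreasing on the whole half-line. For large $b$, Eq.~(\ref{eq:q0}) gives $\chi\le1/b<w$. Then $V$ is strictly convex, the solution is RS, and $1-q_0=\chi(0)\to0$. So $q_0$ takes every value in $[0,1)$ exactly once.

\subsection{Selection rules}

The weight of an isolated level is $x_{u+1}-x_u$, with $x_0=0$, and with $x_{k+1}=1$ if $q_k$ is isolated. By (\ref{eq:law}), outside the RS phase the isolated even levels lose weight and the odd ones gain it. Odd gaps shrink and even gaps widen. The first interval grows if $k$ is odd and shrinks if $k$ is even. This gives Table~\ref{tab:rules}, which applies also when several events occur at the same field.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}
\hline
Quantity & can grow from zero & can decrease to zero\\
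 & only for & only for\\
\hline
weight of the isolated level $u$ & $u$ odd & $u$ even\\
width of the $u$-th gap & $u$ even & $u$ odd\\
length of the first interval & $k$ odd & $k$ even\\
\hline
\end{tabular}
\caption{Selection rules for increasing field. Indices refer to the side of the transition on which the quantity is positive.}
\label{tab:rules}
\end{table}

Suppose that the solution is RS at $b_*$ but not just above it. There $k\ge1$, since an initial interval would grow as $b\downarrow b_*$. In this limit both $x_1$ and $q_1-q_0$ increase, while $\rho$ tends to a point mass. Hence $x_1\to1$, with $q_1-q_0$ bounded away from zero.

Suppose instead that the solution is RS at $b_*$ but not just below it. If $k=0$ there, then $\lambda_0=0$. If $k\ge1$, the weight $1-x_1$ carried by $[q_1,1]$ increases as $b\uparrow b_*$. This forces $q_1-q_0\to0$, and $V''$ has a zero between these two points. In both cases $\lambda_0=0$ at $b_*$, by (C). In summary:

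\emph{With increasing field, an RS phase can be left only through a discontinuous transition with $x_1=1$. It can be entered only on the de Almeida--Thouless line $\Lambda'(q_0)(1-q_0)^2=1$.}

\section{The Spherical $s+p$ model}
\label{sec:sp}

\subsection{The phases in a field}

Let $\Lambda=\mu_sq^{s-1}+\mu_pq^{p-1}$, with $2\le s<p$ and $\mu_s,\mu_p>0$. On $0<q<\infty$ the function $\nu=q\Lambda''/\Lambda'$ increases from $s-2$ to $p-2$, and $q\nu'=(\nu-s+2)(p-2-\nu)$. Hence
\begin{equation}
\label{eq:quad}
\frac{4q^2w''}{w}=\nu^2+2\nu-2q\nu'=3\nu^2-2(s+p-5)\nu+2(s-2)(p-2).
\end{equation}
The reduced discriminant of this quadratic is
\begin{equation}
\Delta=(s+p-5)^2-6(s-2)(p-2).
\end{equation}
The middle expression in (\ref{eq:quad}) shows that all positive roots lie in $(s-2,p-2)$.

If $\Delta\le0$, $w$ is strictly convex, and (G) leaves only A and AA. If $\Delta>0$, $w$ is concave on one interval and convex outside it. This interval starts at $q=0$ exactly when $s=2$. By (G), no gap can separate two intervals of the support. For $s=2$ there is at most one gap, and it cannot precede an interval. For $s\ge3$ there are at most two gaps, and at most one on each side of an interval. In \ref{app:sp} we show that all the remaining patterns do occur. Therefore:

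\emph{The solution of the $s+p$ model always has one of the patterns of Table~\ref{tab:sp}. Each of them holds on an open interval of fields for suitable $\mu_s,\mu_p$.}

\begin{table}[h]
\centering
\begin{tabular}{|l|l|}
\hline
$\Delta\le0$ & A, AA\\
$\Delta>0$, $s=2$ (i.e., $p\ge4$) & A, AA, I, IA\\
$\Delta>0$, $s\ge3$ & A, AA, AAA, I, AI, IA, AIA\\
\hline
\end{tabular}
\caption{The phases of the $s+p$ models in a field.}
\label{tab:sp}
\end{table}

The models solved in Ref.~\cite{CL13} belong to the first two rows. The loss of convexity of $w$ was identified in Ref.~\cite{CL07} as a necessary condition for phases beyond 1RSB. In a field it is also sufficient. At zero field it is not, as we now show.

\subsection{Phases that exist only in a field: the $3+9$ model}

Let $h=q/\Lambda$ and $\tilde\nu=-qh'/h$. The same computation gives
\begin{equation}
q^2h''/h=2\tilde\nu^2-(s+p-5)\tilde\nu+(s-2)(p-2).
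\end{equation}
If the discriminant is not positive, $h$ is strictly convex and Sec.~\ref{ss:zero} applies. Thus, \emph{if}
\begin{equation}
\label{eq:window}
6(s-2)(p-2)<(s+p-5)^2\le8(s-2)(p-2),
\end{equation}
\emph{the whole zero-field diagram contains only RS and 1RSB phases, while all seven phases occur in a field.}

This covers $p=9,10$ for $s=3$, $12\le p\le15$ for $s=4$, $16\le p\le21$ for $s=5$, and so on. The upper bound was known to imply 1RSB at $b=T=0$ \cite{AZhou}.

For an explicit instance take $s=3$, $p=9$ and $\mu_3=20\mu_9$. Then $\nu=(5+7q^6)/(5+q^6)$ lies in $[3/2,2]$ for $0.9\le q\le1$. In this range $3\nu^2-14\nu+14<0$, so $w$ is concave. Choose $T$ so low that $w(0.9)<0.1$. There is then $e\in(0.9,1)$ with $w(e)=1-e$, and by concavity $w>1-q$ on $(e,1]$. For any $q_0\in[0.9,e)$, property (E) gives the FRSB solution
\begin{equation}
x(q)=-w'(q)\quad(q_0\le q<e),\qquad b^2=\mu_3q_0^2+7\mu_9q_0^8 .
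\end{equation}

\section{Arbitrary sequences of phases}
\label{sec:any}

With more interaction terms there is no limit to what the field can produce.

\emph{Let $\omega_1,\dots,\omega_n$ be any nonempty words in the letters {\rm A} and {\rm I}. There is a finite mixture $g$ whose zero-field solution is RS, and remains RS or 1RSB at every other temperature, with the following property. For some fields $0<b_1<\dots<b_n$, the pattern is $\omega_j$ throughout a neighborhood of $b_j$.}

Other phases may intervene between the prescribed ones. As special cases, a field can drive a paramagnet into $R$-RSB for any $R$, or make it leave and reenter the RS phase any number of times.

The starting point is the formal mixture $w=1-q$, for which the RS solution has $V=0$ on all of $[q_0,1)$. The degeneracy of affine $w$ was noted in Ref.~\cite{JT}. We perturb it by setting
\begin{equation}
\label{eq:pert}
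w=1-q+\varepsilon\,y(q).
\end{equation}
If $y$ is any real polynomial with $y(1)>0$, all the $\mu_p$ turn out to be positive for small $\varepsilon$. We are therefore free to shape $y$. The patterns are placed in disjoint windows of overlap, and each appears when $q_0$ reaches its window. A large convex term of $y$ near $q=0$ hides them all at zero field. The proof is in \ref{app:any}.

\section{Phases in the ferromagnetic interaction strength}
\label{sec:ferro}

For a two-body ferromagnet, $\kappa=\beta J_0m^2/2=\max_b[bm-b^2/(2\beta J_0)]$. Exchanging the two maxima in Eq.~(\ref{eq:ferro}) gives
\begin{equation}
\lim_{N\to\infty}\frac{\ln Z}N=\max_b\left[f(b)-\frac{b^2}{2\beta J_0}\right].
\end{equation}
The derivative of the bracket with respect to $b^2$ is $[\chi_b(0)-T/J_0]/2$. By Sec.~\ref{sec:law}, $\chi_b(0)$ decreases strictly and continuously to zero. Hence $b=0$ for $J_0\le J_0^c=T/\chi_0(0)$. For larger $J_0$, $|b|$ is the unique root of $\chi_b(0)=T/J_0$.

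The onset of ferromagnetism is thus continuous for every mixture, and $J_0\mapsto|b|$ is an increasing homeomorphism of $[J_0^c,\infty)$ onto $[0,\infty)$. \emph{Raising a two-body coupling visits every phase of the model in a field, in the same order.} The monotonicity and selection rules of Sec.~\ref{sec:law}, and the results of Secs.~\ref{sec:sp} and \ref{sec:any}, carry over with $J_0$ as control parameter.

More generally let $\kappa=\beta J_0\kappa_1$, where $\kappa_1$ is a nonconstant polynomial with nonnegative coefficients. Since $f^*$ is even, we may take $m\ge0$. Comparing maximizers $m,m'$ at $J_0<J_0'$ gives $(J_0'-J_0)[\kappa_1(m')-\kappa_1(m)]\ge0$. So $m$ and $b=\beta J_0\kappa_1'(m)$ are nondecreasing in $J_0$. Multi-spin couplings can skip phases through jumps of $m$, but cannot reorder them.

\section{Conclusions}

Ferromagnetic couplings act on a spherical spin glass through a single field, but this field reaches every level of the hierarchy up to the first continuous part. It raises the even overlaps and lowers the odd ones. It also lowers $V$ in the odd gaps, and this is how new levels can be born.

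As a result, the zero-field phases put no bound on the complexity of the ferromagnetic ones. Two interaction terms suffice to produce 2RSB, FRSB and mixed phases that are absent at zero field. With more terms, any finite list of patterns can be produced. We have not addressed the dynamic transitions, for which stationarity in the breaking points is replaced by marginality and the argument of Sec.~\ref{sec:law} does not apply as it stands.

\appendix

\section{Continuity and finiteness of the number of transitions}
\label{app:finite}

The functional in (\ref{eq:CS}) is lower semicontinuous on the weakly compact set of probability measures. It depends continuously on $b$ and $g\in C^2$, uniformly in $\rho$. Its unique minimizer is therefore weakly continuous, and $\chi$ is continuous in the uniform norm.

It follows that $V-V(0)$ is continuous in $C^2$ on compact subsets of $[0,1)$. Since $\chi\le1-q$, it is bounded below by $-b^2q-g(q)-q-\ln(1-q)$. Its minima thus stay away from $1$, and the constant $V(0)$, fixed by $\min V=0$, is continuous too. The statements on the support follow.

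Finally, $q_0$ solves Eq.~(\ref{eq:q0}) in the range $\Lambda'(q)\le\chi(0)^{-2}$. There the right-hand side is strictly increasing in $q_0$, so the root is unique. Both conditions pass to limits, and (C) is proved.

We turn to finiteness. A set is called definable if it is described by polynomials and exponentials, using equalities, inequalities, logical operations and quantifiers over real variables. By Wilkie's theorem \cite{Wilkie}, a definable subset of $\mathbb R$ is a finite union of points and intervals. Consequently a definable function of one variable is $C^1$ outside a finite set, with definable derivative \cite{vdD}.

For fixed $g$, (G) allows finitely many patterns. For each of them, $\chi$ is specified by the ends of the components of the support and by its values there. Indeed it is constant below $q_0$, affine on the gaps, equal to $w$ on the intervals and to $1-q$ above the support. Its continuity and concavity, and the presence of a kink at each isolated point, are semialgebraic conditions. On a gap with left end $c$ and $\chi'=-x$,
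\begin{equation}
V(q)=\frac1{x^2}\ln\frac{\chi(c)}{\chi(q)}-\frac{q-c}{x\chi(c)}-g(q)+g(c)+(q-c)\Lambda(c).
\end{equation}
The same formula holds above the support, with $x=1$.

By (E), conditions (\ref{eq:V}) amount to Eq.~(\ref{eq:q0}), the nonnegativity of these expressions, and $V=V'=0$ at the right end of each gap. All these conditions are definable. So are, therefore, the set of fields with a given pattern, the parameters of the solution as functions of $b$, and the set where level $k$ is inert. This gives the two facts used in Sec.~\ref{sec:law}.

\section{Existence of the phases of the $s+p$ model}
\label{app:sp}

The pattern A occurs at large field. For AA, take $\mu_s/\mu_p$ so small that $w$ is strictly convex on $[1/2,1]$, and $\mu_p$ so large that $w<1-q$ on $[1/2,3/4]$. At the fields with $q_0\in(1/2,3/4)$ an RS solution would violate $\chi(q_0)\le w(q_0)$, and (G) leaves only AA.

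Now let $\Delta>0$. We first work with $g_*(q)=q^s+q^p$ on the half-line. Its function $w$ has $w''<0$ exactly on an interval $(c_1,c_2)$. We build two kinds of gap.

\emph{Gap on the right.} Fix $e\in(c_1,c_2)$. Put $\chi=w(e)-x(q-e)$ for $q\ge e$, as long as it is positive, and integrate $V$ from $V(e)=V'(e)=0$. Then $V$ increases with $x$, and it diverges to $+\infty$ at the zero of $\chi$. For large $x$ we have $\chi<w$, so $V>0$. For $x=-w'(e)$, $V$ is negative just above $e$.

The least $x$ for which $V\ge0$ therefore exceeds $-w'(e)$. For this $x$, and all nearby ones, $V$ is strictly convex just above $e$, and convex and increasing near the zero of $\chi$. So $V$ has a first zero $c>e$, for otherwise $x$ could be lowered. We keep the piece $[e,c]$.

\emph{Gap on the left} ($s\ge3$). Fix $a>c_1$ close to $c_1$. Put $\chi=w(a)+x(a-q)$ on $[0,a]$, with $0\le x\le-w'(a)$, and integrate $V$ from $V(a)=V'(a)=0$. For $a=c_1$, convexity of $w$ gives $V(0)>0$ for all these $x$. The same then holds for $a$ close to $c_1$.

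For $x=0$, $V>0$ on $[0,a)$. For $x=-w'(a)$, $V$ is negative just below $a$. At the largest $x$ with $V\ge0$ we therefore have $0<x<-w'(a)$, and $V$ has a last zero $c'\in(0,a)$. We keep the piece $[c',a]$.

\emph{Gluing.} Take $a\le e$, set $\chi=w$ on $[a,e]$, and attach either gap, both or neither. The resulting $\chi$ is concave and decreasing. For $a<e$ this produces I, AI, IA and AIA. For $a=e$ with both gaps it produces AAA.

At the highest point $\chi\le w$. Continue $\chi$ from there by a line of slope $-\gamma$, which vanishes at some $\ell$. For large $\gamma$ concavity is preserved and the line lies below $w$, so $V>0$ along it. Now replace $g_*$, $\chi$ and $V$ by
\begin{equation}
\gamma^2g_*(\ell q),\qquad\frac{\chi(\ell q)}{\gamma\ell},\qquad\gamma^2V(\ell q).
\end{equation}
The equation for $V$ is preserved and the last piece of $\chi$ becomes $1-q$. By (E) we have the solution of an $s+p$ model at some $b_*>0$, with $V>0$ off the support.

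\emph{Persistence.} Let $a<e$ and let $b$ be close to $b_*$. By (C) and (G) the support contains one interval near the old one, has points near each old isolated point, and has none elsewhere. As there is at most one gap on each side of an interval, the pattern is unchanged.

For $a=e$, the pattern just below $b_*$ has at least three letters, so it is AAA or AIA. In the second case the interval would shrink to a point as $b\uparrow b_*$, with $k=1$. This is forbidden by Table~\ref{tab:rules}.

\section{Construction of the mixture of Sec.~\ref{sec:any}}
\label{app:any}

Choose compact sets $K_1<\dots<K_n$ in $(0,1/2)$ with patterns $\omega_1,\dots,\omega_n$, and add $K_0=\{0\}$. Let $a_j=\min K_j$ and $e_j=\max K_j$. Let $\varrho_j$ be Lebesgue measure on $K_j$ plus a unit mass at each boundary point. Define
\begin{equation}
z_j(q)=-\int(t-q)_+\,d\varrho_j(t),\qquad
v_j(q)=\int_{a_j}^qdt\,(q-t)\,\frac{2[y(t)-z_j(t)]}{(1-t)^3}.
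\end{equation}
Thus $\varepsilon v_j$ is the first-order term of $V$ when $\chi=1-q+\varepsilon z_j$ and $w$ is given by (\ref{eq:pert}).

\subsection*{The first-order problem}

We claim that some $y\in C^2[0,1]$ satisfies, for $j=0,\dots,n$:
\begin{itemize}
\item[(a)] $y=z_j$ on the intervals of $K_j$, and $y>z_j$ at its isolated points;
\item[(b)] $v_j=v_j'=0$ on $K_j$, $v_j>0$ on $[a_j,1/2]\setminus K_j$, and $v_j'(1/2)>0$;
\item[(c)] $y>0$ and $y''>0$ on $\{0\}\cup[1/2,1]$, and $\int_0^qt^2y''(t)(1-t)^{-1}dt>0$ for $0<q\le1/2$.
\end{itemize}

Let $j\ge1$. Near an isolated point $c$ of $K_j$, set $y=z_j(c)+1$. Near an interval, let $y$ be the quadratic polynomial equal to $z_j$ on it. Because of the unit kinks of $z_j$, $y-z_j$ leaves each end of the interval with outward slope $1$. In both cases $y>z_j$ just outside the component.

On a gap of $K_j$, integrate $v''=2(y-z_j)/(1-q)^3$ over a short distance from each end, starting with $v=v'=0$. The two pieces are positive. Join them by a smooth positive function $v$, and put $y=z_j+(1-q)^3v''/2$ on the gap. This defines $y$ near $[a_j,e_j]$, with $y>0$ just above $e_j$.

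Extend $y$ smoothly to $[0,1]$, with $y,y''>0$ on $[0,\theta]\cup[1/2,1]$. Here $\theta$ is so small that each $(e_j,e_j+\theta]$, $j\ge0$, lies below the next window and below $1/2$, and $y>0$ on it. For $j\ge1$, add to $y$ a large nonnegative smooth bump supported in $(e_j,e_j+\theta)$. This makes (b) true for $v_j$ and can only increase the other $v_i$. Finally add $L(\theta-q)_+^3$ with $L$ large. This ensures (b) for $j=0$ and the integral condition in (c), and does not affect the $v_j$ with $j\ge1$. The claim is proved.

\subsection*{The exact solutions}

For $j\ge1$ consider the following linear functionals of $y$: the values of $y$ and $y'$ at the boundary points of $K_j$, and the integrals of $t^iy(t)/(1-t)^3$, $i=0,1$, over each gap of $K_j$. They are linearly independent on $C^2[0,1]$, hence on the dense subspace of polynomials. Choose polynomials $P_r$ dual to them. By the Weierstrass theorem, followed by a correction with the $P_r$, there is a polynomial $y_0$ that is as close to $y$ in $C^2$ as we wish and has the same values of all the functionals.

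Put $y_\varepsilon=y_0+\sum_r\alpha_rP_r$ and $w=1-q+\varepsilon y_\varepsilon$. On $[a_j,1]$ let $\chi_j=w$ on the intervals of $K_j$, and $\chi_j=1-q+\varepsilon z_j$ elsewhere. We require $y_\varepsilon=y$ and $y_\varepsilon'=y'$ at the above boundary points, and on each gap
\begin{equation}
\frac1\varepsilon\int_{\rm gap}dt\;t^i\left(\chi_j^{-2}-w^{-2}\right)
=\int_{\rm gap}dt\;t^i\,(y_\varepsilon-z_j)\,\frac{w+\chi_j}{w^2\chi_j^2}=0,\qquad i=0,1.
\end{equation}
These equations are smooth in $(\varepsilon,\alpha)$. By (b) they hold at $\varepsilon=0$, $\alpha=0$, where the Jacobian in $\alpha$ is diagonal and invertible. The implicit function theorem gives a solution $\alpha=O(\varepsilon)$. From now on $y_0$ is fixed close to $y$, and then $\varepsilon>0$ is taken small.

The function $\chi_j$ is decreasing. It is concave, since it has the kinks of $\varepsilon z_j$, and $y_\varepsilon''$ is close to $-1$ on the intervals. Let $V_j''=\chi_j^{-2}-w^{-2}$, with $V_j(a_j)=V_j'(a_j)=0$. By construction $V_j=V_j'=0$ on $K_j$.

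In a fixed neighborhood of $K_j$ we have $y_\varepsilon>z_j$ off $K_j$. This follows from the strict inequality at isolated points and from the unit outward slope at the ends of intervals. Hence $V_j>0$ there. On the rest of $[a_j,1/2]$, $V_j/\varepsilon$ is $C^1$-close to $v_j$, so $V_j>0$ and $V_j'(1/2)>0$. On $[1/2,1)$ we have $w>1-q=\chi_j$, so $V_j$ is convex and stays positive.

\subsection*{Positivity of the couplings}

The polynomials $y_\varepsilon$ have bounded degree and bounded coefficients. By Rouch\'e's theorem, $w$ has exactly one zero in the disc $|q|\le3$. It is simple and real, and equals $\zeta=1+\varepsilon y_\varepsilon(1)+O(\varepsilon^2)>1$. Write
\begin{equation}
\frac1{w(q)}=\frac{C}{\zeta-q}+r(q),\qquad C=-\frac1{w'(\zeta)}=1+O(\varepsilon).
\end{equation}
The function $r$ is analytic in the disc and is $O(\varepsilon)$ on its boundary. By Cauchy's estimate the $i$-th Taylor coefficient of $1/w$ is $C\zeta^{-i-1}+O(\varepsilon3^{-i})$, which is positive for every $i$. Hence $\Lambda'=w^{-2}$ defines a mixture with all $\mu_p>0$ and radius of convergence $\zeta>1$.

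By (E), $\chi_j$ gives the solution of this mixture at $b_j^2=a_j/\chi_j(a_j)^2-\Lambda(a_j)$. As $\varepsilon\to0$ this tends to $a_j^2/(1-a_j)^2$, so $0=b_0<b_1<\dots<b_n$.

\subsection*{Zero field and truncation}

We have $\Lambda=\Phi_w$, and differentiating $M_w$ in (\ref{eq:N}) gives
\begin{equation}
M_w(q)=\int_0^qdt\,\frac{t^2w''}{w\,(w-tw')^2}.
\end{equation}
Here $w''=\varepsilon y_\varepsilon''$ and $w-tw'=1+O(\varepsilon)$. The integrand is positive near $0$ and on $[1/2,1]$. For intermediate $q$, $M_w/\varepsilon$ is close to the integral in (c). Thus $(q/\Lambda)''>0$ on $(0,1]$. At $q=0$ its value is $\frac23w(0)w''(0)>0$.

Finally, truncate the series of $g$ at a large degree. All derivatives converge uniformly on $[0,1]$, so $q/\Lambda$ remains strictly convex and Sec.~\ref{ss:zero} applies. For $b$ close to $b_j$, by (C) the support lies near $K_j$ and has points near each point of $K_j$. Near an isolated point $V$ remains strictly convex, so there is exactly one point of the support. Near an interval $w$ remains strictly concave, so by (G) the support is a single interval. The pattern is therefore $\omega_j$ near $b_j$, and A at $b=0$. This completes the proof.

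\end{document}
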